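\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Rbool}{\mathrm{rank}_{\mathbb{B}}}
\newcommand{\Rbin}{\mathrm{rank}_{\mathrm{bin}}}
\newcommand{\Rreal}{\mathrm{rank}_{\mathbb{R}}}
\newcommand{\bp}{\mathrm{bp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{\bf Regular Matrices of Small Binary Rank\\ Whose Complements Have Full Boolean Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $0,1$ matrix is $d$-regular if each of its rows and columns contains exactly $d$ ones. We prove that for every large $n$ there is a regular $n\times n$ matrix of binary rank $2^{O(\sqrt{\log n})}$ whose complement has Boolean rank exactly $n$. Thus the zeros of the matrix have no cover by rectangles smaller than the cover by rows, and the binary rank is as small as this permits, up to the constant in the exponent. This strengthens a theorem of Haviv and Parnas (2022) and a recent separation of Pabbaraju (2026), whose lower bound on the Boolean rank is $n^{\Omega(1)}$.

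We also treat every dimension and every degree. For large $n$ and $0<d<n$, the largest Boolean rank of the complement of a $d$-regular $n\times n$ matrix of binary rank at most $k$ is
\[\min\big\{n,\ \Theta(d\log n),\ k^{\Theta(\log k)}\big\},\]
provided that $k\ge\log^6 n$ and that $k$ is at least the square of the trivial lower bound $n/\min(d,n-d)$. Finally, we construct regular $n$-vertex graphs with biclique partition number $2^{O(\sqrt{\log n})}$ and chromatic number $n^{1-o(1)}$.
\end{abstract}

\section{Introduction}

This paper compares three ranks of a $0,1$ matrix $M$. A {\em rectangle} is the product of a set of rows and a set of columns. It is a {\em $1$-rectangle} or a {\em $0$-rectangle} of $M$ if all of its entries are ones or zeros, respectively.
\begin{itemize}
\item The {\em real rank} $\Rreal(M)$ is the usual rank over $\mathbb{R}$.
\item The {\em binary rank} $\Rbin(M)$ is the least number of pairwise disjoint $1$-rectangles whose union contains every one of $M$.
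\item The {\em Boolean rank} $\Rbool(M)$ is defined in the same way, except that the rectangles may overlap.
\end{itemize}
The binary rank is the largest of the three. We write $\overline M$ for the complement of $M$, in which zeros and ones are exchanged. In communication complexity, the logarithms of $\Rbin(M)$ and $\Rbool(\overline M)$ are the unambiguous and the co-non-deterministic complexities of $M$. Yannakakis~\cite{Yan} showed that
\begin{equation}\label{eq:yan}
\Rbin(M)\le k\quad\Longrightarrow\quad \Rbool(\overline M)\le k^{O(\log k)}.
\end{equation}

The tightness of~\eqref{eq:yan} has been studied under the name of the clique vs.\ independent set problem. Polynomial gaps were found in~\cite{HS,SA} and super-polynomial ones in~\cite{Goos,BHT}. Balodis, Ben-David, G\"o\"os, Jain, and Kothari~\cite{BBGJK} then matched~\eqref{eq:yan} up to $\log\log k$ factors in the exponent. These results have counterparts for graphs, where one compares the chromatic number $\chi(G)$ with the least number $\bp(G)$ of bicliques that partition the edges. The Alon-Saks-Seymour conjecture, refuted in~\cite{HS}, asserted that $\chi(G)\le\bp(G)+1$. Fox~\cite{Fox} recently proved that $\chi(G)\le k^{(1/4+o(1))\log k}$ for $k=\bp(G)$.

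A square $0,1$ matrix is {\em $d$-regular} if all of its row and column sums equal $d$. For $0<d<n$, such a matrix of order $n$ has the same real rank as its complement~\cite{BMR}. Pullman~\cite{Pul} asked whether the binary rank behaves in the same way, and Hefner, Henson, Lundgren, and Maybee~\cite{HHLM} conjectured that it does not. Haviv and Parnas~\cite{HP} confirmed this by constructing, for infinitely many $k$, regular matrices with $\Rbin(M)=k$ and $\Rbool(\overline M)\ge k^{\widetilde\Omega(\log k)}$.

The strongest previous separation is due to Pabbaraju~\cite{Pab}, who removed the $\log\log k$ factors from the result of~\cite{BBGJK}. His matrices are built from a circulant gadget and are therefore regular, so his work removes these factors from the theorem of~\cite{HP} as well. In terms of their order $n$, they satisfy $\Rbin(M)\le 2^{O(\sqrt{\log n})}$ and $\Rbool(\overline M)\ge n^{\Omega(1)}$.\footnote{The proof in~\cite{Pab} bounds the number of $0$-rectangles needed to cover the diagonal. For those matrices $n^{2/3}$ rectangles suffice for this purpose, because the diagonal of the $8\times 8$ gadget is covered by four $0$-rectangles.} They are defined for a sparse sequence of orders, with a degree dictated by the construction.

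\subsection{Our Contribution}

We show that with the same bound on the binary rank, the complement can have {\em full} Boolean rank.

\begin{theorem}\label{thm:full}
There is a constant $C_0\ge2$ such that for every sufficiently large $n$ and every integer $d$ with $C_0n/\log n\le d\le 0.6n$, there is a symmetric $d$-regular $n\times n$ matrix $M$ with
\[\Rbin(M)\le 2^{O(\sqrt{\log n})}\qquad\mbox{and}\qquad \Rbool(\overline M)=n.\]
\end{theorem}

\noindent
No matrix of order $n$ has a larger Boolean rank, and by~\eqref{eq:yan} the binary rank must be $2^{\Omega(\sqrt{\log n})}$. With $k=\Rbin(M)$ the theorem gives $\Rbool(\overline M)\ge k^{\Omega(\log k)}$, so it contains the separations of~\cite{HP,Pab}. Moreover, $\overline M$ is a $0,1$ matrix with real rank $2^{O(\sqrt{\log n})}$ and non-negative rank exactly $n$. For comparison, Kwan, Sauermann, and Zhao~\cite{KSZ} constructed non-negative matrices with rank $n^{o(1)}$ and non-negative rank $n^{1-o(1)}$.

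Pullman's question makes sense for each pair $(n,d)$, and our second theorem covers all degrees. Put
\[b(n,d)=\frac{n}{\min(d,n-d)}.\]
Every $d$-regular matrix of order $n$ has binary rank at least $b(n,d)$, and its complement has Boolean rank $O(d\log n)$ (see Claim~\ref{claim:easy}).

\begin{theorem}\label{thm:range}
There is a constant $c>0$ such that for every sufficiently large $n$, every integer $0<d<n$, and every real $k\ge\log^3 n$, there is a $d$-regular $n\times n$ matrix $M$ with
\[\Rbin(M)\le k\cdot b(n,d)\qquad\mbox{and}\qquad \Rbool(\overline M)\ge\min\big\{n,\ c\,d\log n,\ k^{c\log k}\big\}.\]
\end{theorem}

Let $\Lambda(n,d,k)$ be the maximum of $\Rbool(\overline M)$ over the $d$-regular $n\times n$ matrices $M$ with $\Rbin(M)\le k$. Theorem~\ref{thm:range}, applied with $\sqrt k$ in place of $k$, shows that the three upper bounds mentioned so far are essentially the only ones.

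\begin{corollary}\label{cor:range}
There are constants $c,C>0$ such that for every sufficiently large $n$, every $0<d<n$, and every $k\ge\max\{b(n,d)^2,\log^6 n\}$,
\[\min\big\{n,\ c\,d\log n,\ k^{c\log k}\big\}\ \le\ \Lambda(n,d,k)\ \le\ \min\big\{n,\ C\,d\log n,\ k^{C\log k}\big\}.\]
\end{corollary}

\noindent
The assumption on $k$ cannot be weakened by more than a polynomial in general. By Claim~\ref{claim:easy}, there are no matrices to consider when $k<b(n,d)$, or when $n=2d+1$ and $k=o(\log n/\log\log n)$. We do not determine the best constants. In particular, the leading constant in the exponent of~\eqref{eq:yan} is left open.

Our tools also give regular counterexamples to the Alon-Saks-Seymour conjecture in which the chromatic number is almost linear in the number of vertices. The corresponding bound in~\cite{Pab} is $n^{\Omega(1)}$.

\begin{theorem}\label{thm:graph}
For every sufficiently large $n$ and every integer $d$ with $n/\log n\le d\le 0.6n$ and $nd$ even, there is a simple $d$-regular graph $G$ on $n$ vertices with
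\[\bp(G)\le 2^{O(\sqrt{\log n})}\qquad\mbox{and}\qquad \chi(G)\ge n/2^{O(\sqrt{\log n})}.\]
\end{theorem}

\subsection{Overview of Proofs}

We start from a slight variant of the unambiguous DNF formula of Pabbaraju~\cite{Pab}. We prove that it can be lifted with the one-bit XOR gadget, which is reported in~\cite{Pab} to have been tried without success. The proof combines the density-restoring step of G\"o\"os, Lovett, Meka, Watson, and Zuckerman~\cite{GLMWZ} with a Fourier positivity argument. The advantage of XOR is that it occurs as a submatrix around every zero of the equality gadget. Composing the formula with equality over a large constant alphabet therefore gives a matrix $F$ with a rather dense set of zeros that are hard to cover. We call these zeros special.

To prove Theorem~\ref{thm:full}, we assemble a matrix from random submatrices of $F$ and add random ones of small binary rank, which we call noise. After the sampling, the special zeros in any $0$-rectangle lie in a few of its rows and columns. A cover with fewer than $n$ rectangles must then use rectangles that serve several rows, or several columns, at once. A rectangle that serves a set of rows cannot contain a column with a noise entry in one of them. We show that for every candidate cover, this obstruction leaves a special zero uncovered. The noise has little entropy, so the main difficulty is to make the failure probability small enough for a union bound over the covers.

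Regularity is imposed at the end. We reserve small diagonal blocks, on which the lower bound does not depend, and fill them with low-rank matrices that correct the row and column sums. The same correction, together with block constructions, yields Theorems~\ref{thm:range} and~\ref{thm:graph}.

\subsection{Outline}
Section~\ref{sec:prelim} contains the tools we use, and Section~\ref{sec:lift} the lifting results. Theorems~\ref{thm:full}, \ref{thm:range}, and~\ref{thm:graph} are proved in Sections~\ref{sec:full}, \ref{sec:range}, and~\ref{sec:graph}, respectively. Two proofs are deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the logarithm to base $2$ and $\ln$ for the natural logarithm. A {\em line} of a matrix is a row or a column.

\subsection{Probabilistic Inequalities}

Let $\Phi$ be a function of independent random variables, and suppose that changing the $i$th variable changes $\Phi$ by at most $b_i$. {\em McDiarmid's inequality}~\cite{McD} states that each of the events $\Phi\ge\E\Phi+\lambda$ and $\Phi\le\E\Phi-\lambda$ has probability at most $\exp(-2\lambda^2/\sum_i b_i^2)$. {\em Harris's inequality}~\cite{Har} states that for increasing events determined by independent bits, the probability of their intersection is at least the product of their probabilities.

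\subsection{Elementary Bounds}

The next two claims are standard. For the cover in Claim~\ref{claim:easy}, compare~\cite{Alon,Juk}.

\begin{claim}\label{claim:max}
If $\Rbin(M)\le k$, then $M$ has a family of at most $2^k$ $0$-rectangles such that every non-empty $0$-rectangle is contained in one of them.
\end{claim}
\begin{proof}
Let $A_i\times B_i$, $i\in[k]$, partition the ones. For $S\subseteq[k]$, the rows outside $\bigcup_{i\notin S}A_i$ and the columns outside $\bigcup_{i\in S}B_i$ form a $0$-rectangle. A $0$-rectangle $X\times Y$ lies in the one given by $S=\{i: A_i\cap X\ne\emptyset\}$.
\end{proof}

\begin{claim}\label{claim:easy}
Let $M$ be a $d$-regular $n\times n$ matrix with $0<d<n$, and put $r=\Rreal(M)$. Then $r\ge b(n,d)$ and $\Rbool(\overline M)=O(d\log n)$. If $n$ and $d$ are coprime, then also $r!\ge d$.
\end{claim}
\begin{proof}
The singular values of $M$ are at most $d$ and their squares sum to $nd$, so $r\ge n/d$. The same argument for $\overline M$, which also has rank $r$~\cite{BMR}, gives $r\ge n/(n-d)$.

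Select each row with probability $1/(d+1)$, and take all columns that vanish on the selected rows. This $0$-rectangle contains a given zero with probability at least $1/(e(d+1))$. Hence $O(d\log n)$ independent copies cover all zeros with positive probability.

Finally, let $B$ be an invertible $r\times r$ submatrix. Then $M=M_1B^{-1}M_2$, where $M_1$ and $M_2$ consist of the corresponding columns and rows of $M$. Summing all entries gives $nd=d^2\cdot\mathbf 1^{T}B^{-1}\mathbf 1$. Thus $d$ divides $n\det B$, and $0<|\det B|\le r!$.
\end{proof}

\subsection{Prescribed Row Sums}

The following lemma is proved in Appendix~\ref{app:deg}.

\begin{lemma}\label{lem:deg}
Let $\nu$ be sufficiently large, let $1/\log\nu\le\theta\le0.6$, and let $a_1,\ldots,a_\nu$ be integers with $|a_x-\theta\nu|\le\nu/\log^2\nu$. Let $I_1,I_2,I_3$ be a partition of $[\nu]$ into parts whose sizes differ by at most one.
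\begin{enumerate}
\item If $\sum_x a_x$ is even, then there is a simple graph on $[\nu]$ with degrees $a_x$ and biclique partition number $O(\log^2\nu)$ in which $I_1,I_2,I_3$ are independent sets.
\item In all cases, there is a symmetric $0,1$ matrix with row sums $a_x$ and binary rank $O(\log^2\nu)$ that vanishes on $I_1\times I_1$.
\end{enumerate}
\end{lemma}

\section{Lifting with the XOR and Equality Gadgets}\label{sec:lift}

A DNF formula is {\em unambiguous} if no input satisfies two of its terms. The function in the next theorem is essentially that of~\cite{Pab}, and the new assertion is Item~\ref{it:ind}. The proof appears in Appendix~\ref{app:lift}.

\begin{theorem}\label{thm:lift}
For every $m\ge2$ and $N=100m^2$, there is a function $f:\{0,1\}^N\to\{0,1\}$ with the following properties.
\begin{enumerate}
\item\label{it:dnf} $f(0)=0$, and $f$ has an unambiguous DNF formula with at most $m2^{100m}$ terms, each with at most $200m$ literals.
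\item\label{it:sparse} If the bits of $z$ are independent and equal to $1$ with probability $\rho$, then $\Pr[f(z)=1]\le m(1-\rho)^{m-1}$.
\item\label{it:ind} If $\mathcal A\subseteq\{0,1\}^N$ satisfies $f(x\oplus y)=0$ for all $x,y\in\mathcal A$, then $|\mathcal A|\le2^{-m^2/2}\cdot2^N$.
\end{enumerate}
\end{theorem}

Let $G_m$ be the simple graph on $\{0,1\}^N$ in which $x$ and $y$ are adjacent if $f(x\oplus y)=1$. A term of $f$ has the form $z_J=a$ with $a\ne0$, and its edges are partitioned by the bicliques with sides $\{x:x_J=a'\}$ and $\{x:x_J=a'\oplus a\}$. Hence
\begin{equation}\label{eq:bp}
\bp(G_m)\le m2^{300m},
\end{equation}
while an independent set of $G_m$ contains at most a $2^{-m^2/2}$ fraction of the vertices.

Next, fix an integer $Q\ge2$. For $\xi,\eta\in[Q]^N$, put $F(\xi,\eta)=f(z)$, where $z_i=1$ if and only if $\xi_i=\eta_i$. We view $F$ as a symmetric matrix. Call $\xi$ and $\eta$ {\em opposite} if they differ in every coordinate, in which case $F(\xi,\eta)=0$. Each $\xi$ is opposite to a $(1-1/Q)^N$ fraction of all vectors.

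\begin{lemma}\label{lem:eq}
We have $\Rbin(F)\le m2^{100m}Q^{200m}$. If $\xi,\eta$ are independent and uniform, then $\Pr[F(\xi,\eta)=1]\le m(1-1/Q)^{m-1}$, and for every $0$-rectangle $R$ of $F$,
\[\Pr[\mbox{$\xi,\eta$ are opposite and }(\xi,\eta)\in R]\le2^{-m^2/2}.\]
\end{lemma}
\begin{proof}
Once the values of $\xi$ on the variables of a term are fixed, the pairs that satisfy the term form a rectangle. This gives the first bound, and the second follows from Item~\ref{it:sparse}.

For the third, condition on $\xi,\eta$ being opposite and on the unordered pairs $\{\xi_i,\eta_i\}=\{\alpha_i^0,\alpha_i^1\}$. For $x\in\{0,1\}^N$ put $\xi^x=(\alpha_i^{x_i})_i$ and $\eta^x=(\alpha_i^{1-x_i})_i$. Then $(\xi,\eta)=(\xi^x,\eta^x)$ for a uniform $x$, and $F(\xi^x,\eta^y)=f(x\oplus y)$ for all $x,y$. Thus Item~\ref{it:ind} applies to $\{x:(\xi^x,\eta^x)\in R\}$.
\end{proof}

\section{Complements of Full Boolean Rank}\label{sec:full}

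In this section we prove Theorem~\ref{thm:full}. All asymptotic estimates are for $n\to\infty$ and are uniform in $d$.

\subsection{The Construction}

\paragraph{Parameters.}
Put $\eps=1/400$ and $m=\lceil3\sqrt{\log n}\,\rceil$, so that $2^{-m^2/2}\le n^{-4}$ and $N\le1000\log n$. Fix a constant $Q$ with $(1-1/Q)^{1000}\ge2^{-\eps}$, and let $F$ be the matrix of Lemma~\ref{lem:eq}. Two random vectors are then opposite with probability at least $n^{-\eps}$. Define
\[k_0=m2^{100m}Q^{200m},\quad \ell=\lceil\log^3n\rceil,\quad t=4\ell^2k_0,\quad \tau=200t^2,\quad q=t^4,\quad D=q^3.\]
The numbers $k_0,t,\tau,q,D$ are all $2^{\Theta(\sqrt{\log n})}$. We also use
\[\delta=D^{-1/2}\log n,\qquad K=n^{0.01},\qquad u=\lceil n^{0.1}\rceil .\]
Put $\theta=d/n$, and let $\varphi$ be the fraction of ones in $F$. By Lemma~\ref{lem:eq}, $\varphi=o(\theta)$. Define $p\in(0,1)$ by
\[1-(1-\varphi)(1-p)^2=\theta.\]
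Then $\theta/3\le p\le0.4$. We choose the constant $C_0$ so that
\begin{equation}\label{eq:p}
p\,\eps\ln n\ge800.
\end{equation}

\paragraph{Noise vectors.}
Put $p_1=p$ and $p_0=1-p$. Fix $v_1,\ldots,v_n\in\{0,1\}^D$ such that for all $y\ne y'$ and all bits $a,a'$, a uniform $\gamma\in[D]$ satisfies
\[\big|\Pr[v_y(\gamma)=a,\ v_{y'}(\gamma)=a']-p_ap_{a'}\big|\le\delta.\]
Vectors with independent $p$-biased bits have this property with probability $1-o(1)$, by McDiarmid's inequality and a union bound. The fraction of ones in each $v_y$ is within $2\delta$ of $p$, so it lies in $[p/2,1/2]$. Since $\delta/p^2=o(1/q)$, we also have
\begin{equation}\label{eq:pair}
\Pr[v_y(\gamma)=a,\ v_{y'}(\gamma)=a']\le(1+1/q)\cdot\Pr[v_y(\gamma)=a]\cdot\Pr[v_{y'}(\gamma)=a'].
\end{equation}

\paragraph{The matrix.}
Split $[n]$ into $D$ {\em blocks} whose sizes differ by at most one, and let $h(x)\in[D]$ denote the block of $x$. Group the blocks into $q$ {\em zones} of $q^2$ blocks each. A block has at most $2n/D$ elements, and a zone has between $n/(2q)$ and $2n/q$. An entry $(x,y)$ is {\em outer} if $x$ and $y$ lie in different zones.

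For all $x\in[n]$ and $h\in[D]$, choose {\em labels} $\xi_{x,h}\in[Q]^N$ and $\gamma_{x,h}\in[D]$ uniformly and independently. On the outer entries define
\begin{equation}\label{eq:M}
M_{x,y}=F(\xi_{x,h(y)},\xi_{y,h(x)})\ \vee\ v_y(\gamma_{x,h(y)})\ \vee\ v_x(\gamma_{y,h(x)}).
\end{equation}

\begin{lemma}\label{lem:complete}
With probability $1-o(1)$, the other entries can be filled in so that $M$ is symmetric and $d$-regular and $\Rbin(M)\le2^{O(\sqrt{\log n})}$.
\end{lemma}
\begin{proof}
Every outer entry has expectation within $4\delta$ of $\theta$. Fix $x$ in a zone $J$. The contributions to row $x$ of the blocks outside $J$ are independent and lie in $[0,2n/D]$. Their sum thus deviates from its mean by more than $\delta n$ with probability at most $2\exp(-\delta^2D/2)=o(1/n)$. Hence, with probability $1-o(1)$, for every zone $J$ and every $x\in J$, the number $a_x$ of ones still needed in row $x$ satisfies
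\[\big|a_x-\theta|J|\big|\le5\delta n\le|J|/\log^2|J|.\]
As $\theta\ge1/\log|J|$, we can fill each $J\times J$ using Lemma~\ref{lem:deg}. The result is symmetric and $d$-regular.

Fixing $h(x)$, $h(y)$, $\gamma_{x,h(y)}$, and $\gamma_{y,h(x)}$ partitions the outer entries into at most $D^4$ rectangles. In each of them, the second term of~\eqref{eq:M} depends only on $y$ and the third only on $x$. The entries where one of these terms is $1$ form two disjoint rectangles. The remaining entries form a submatrix of $F$, possibly with repeated lines. Therefore $\Rbin(M)\le D^4(k_0+2)+O(q\log^2n)$.
\end{proof}

\subsection{Special Zeros}

An outer entry $(x,y)$ is a {\em special zero} if $\xi_{x,h(y)}$ and $\xi_{y,h(x)}$ are opposite and $v_y(\gamma_{x,h(y)})=v_x(\gamma_{y,h(x)})=0$. Such an entry is indeed a zero of $M$.

\begin{lemma}\label{lem:lines}
With probability $1-o(1)$, in every rectangle whose outer entries are all zeros, the special zeros can be covered by at most $t$ lines.
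\end{lemma}
\begin{proof}
With probability $1-o(1)$, neither of the following exists.
\begin{enumerate}
\item[(a)] Distinct $x_1,\ldots,x_\ell$, and $y_1,\ldots,y_\ell$ from distinct blocks, with $v_{y_j}(\gamma_{x_i,h(y_j)})=0$ for all $i,j$.
\item[(b)] Distinct $x_1,\ldots,x_{k_0}$ in a block $g$ and distinct $y_1,\ldots,y_{k_0}$ in a block $h\ne g$, such that $\xi_{x_i,h}$ and $\xi_{y_i,g}$ are opposite for all $i$, and $F(\xi_{x_i,h},\xi_{y_j,g})=0$ for all $i,j$.
\end{enumerate}
Indeed, (a) has probability at most $n^{2\ell}(1-p/2)^{\ell^2}=o(1)$. In (b), the $k_0$ independent pairs $(\xi_{x_i,h},\xi_{y_i,g})$ all lie in one of the $2^{k_0}$ rectangles given by Claim~\ref{claim:max} for $F$. By Lemma~\ref{lem:eq}, (b) has probability at most $n^{2k_0}2^{k_0}n^{-4k_0}=o(1)$.

Suppose that some rectangle violates the lemma. By K\H{o}nig's theorem, it contains $t$ special zeros in distinct rows and distinct columns. Color the zones red and blue at random, and keep those of the $t$ entries that have a red row and a blue column. For some coloring, at least $t/4=\ell^2k_0$ entries are kept. Every kept row meets every kept column in an outer zero. As (a) does not occur, the kept columns meet fewer than $\ell$ blocks. By the symmetry of~\eqref{eq:M}, so do the kept rows. Hence $k_0$ kept entries lie in one pair of blocks, which gives (b).
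\end{proof}

\subsection{Tests and Survivors}

A {\em test} for $x\in[n]$ is a family $\calT_x$ of non-empty subsets of $[n]\setminus\{x\}$. Its {\em support}, {\em size}, and {\em cost} are, respectively,
\[\Gamma_x=\{x\}\cup\bigcup_{T\in\calT_x}T,\qquad \sum_{T\in\calT_x}|T|,\qquad \sum_{T\in\calT_x}\frac{2}{p|T|}.\]
A test is {\em light} if its size is less than $\tau$ and its cost is at most $\eps\ln n$. There are at most $(n+1)^{2\tau}$ ways to choose an index together with a light test.

Suppose that $x$ and $y$ carry tests. The pair $(x,y)$ is {\em admissible} if $\Gamma_x$ misses the zone of $y$ and $\Gamma_y$ misses the zone of $x$. Let $\mathcal E(x,y)$ be the event that
\[v_y(\gamma_{x,h(y)})=0\quad\mbox{and every $T\in\calT_x$ contains some $x'$ with }v_y(\gamma_{x',h(y)})=1.\]
An admissible pair $(x,y)$ is a {\em survivor} if $\mathcal E(x,y)$ and $\mathcal E(y,x)$ hold and $\xi_{x,h(y)},\xi_{y,h(x)}$ are opposite. A survivor is a special zero. In addition, every $T\in\calT_x$ contains some $x'$ with $M_{x',y}=1$, and every $T\in\calT_y$ contains some $y'$ with $M_{x,y'}=1$.

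\begin{definition}
A {\em configuration} consists of disjoint non-empty sets $U,V\subseteq[n]$ and a light test for each element of $U\cup V$, such that the supports are pairwise disjoint and at least half of the pairs in $U\times V$ are admissible. It is {\em rich} if its survivors in $U\times V$ can be given weights in $[0,K]$ so that the total weight is at least $|U||V|/8$ and each column has weight at most $8(|U|+DK)$.
\end{definition}

For $U\subseteq[n]$, let $U_h$ be the part of $U$ in block $h$, and put $\beta(U)=|U|^{-2}\sum_{h\in[D]}(|U_h|+K)^2$. This quantity is small when $U$ is large and spread over many blocks.

\begin{lemma}\label{lem:rich}
A fixed configuration fails to be rich with probability at most
\[\exp\Big(-2^{-11}\Big(\frac{\beta(V)}{|U|}+\frac{\beta(U)}{|V|}\Big)^{-1}\Big).\]
\end{lemma}
\begin{proof}
Let $(x,y)\in U\times V$ be admissible. The bits $v_y(\gamma_{x',h(y)})$, $x'\in\Gamma_x$, are independent. By Harris's inequality and the bound $1-e^{-a}\ge a/(1+a)\ge e^{-1/a}$ for $a>0$,
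\[\Pr[\mathcal E(x,y)]\ge\frac12\prod_{T\in\calT_x}\big(1-e^{-p|T|/2}\big)\ge\frac12n^{-\eps}.\]
The three conditions for survival are independent, so $(x,y)$ survives with probability at least $n^{-3\eps}/4\ge1/K$. Let $Z_{xy}$ be the indicator of this event divided by its probability. Then $\E Z_{xy}=1$ and $0\le Z_{xy}\le K$. For inadmissible pairs put $Z_{xy}=0$.

Consider two admissible pairs $(x,y)$ and $(x,y')$, where $y\ne y'$ lie in the same block. Among their six survival conditions, the only dependence is between $\mathcal E(x,y)$ and $\mathcal E(x,y')$. Here we use that the supports are disjoint and that all vectors have equally many opposites. Applying~\eqref{eq:pair} to each $x'\in\Gamma_x$ gives $\E[Z_{xy}Z_{xy'}]\le(1+1/q)^\tau\le2$. Consequently,
\begin{equation}\label{eq:second}
\E\Big[Z_{xy}\sum_{y'\in V_{h(y)}}Z_{xy'}\Big]\le2\big(|V_{h(y)}|+K\big),
\end{equation}
and the analogous bound holds with rows and columns exchanged.

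Let $\Phi$ be the maximum of $\sum\omega_{xy}$ over all weights $0\le\omega_{xy}\le Z_{xy}$ that satisfy, for every $h\in[D]$,
\[\sum_{y\in V_h}\omega_{xy}\le8(|V_h|+K)\quad(x\in U),\qquad \sum_{x\in U_h}\omega_{xy}\le8(|U_h|+K)\quad(y\in V).\]
The configuration is rich if $\Phi\ge|U||V|/8$. One feasible choice takes $\omega_{xy}=Z_{xy}$ when the array $Z$ satisfies both constraints that involve $(x,y)$, and $\omega_{xy}=0$ otherwise. By~\eqref{eq:second} and Markov's inequality, each of the two constraints lowers the expected weight of an admissible pair by at most $1/4$. Hence $\E\Phi\ge|U||V|/4$.

For $x\in U\cup V$ and $h\in[D]$, let $L_{x,h}$ be the list of labels $(\xi_{x',h},\gamma_{x',h})$ with $x'\in\Gamma_x$. These lists are independent, and $Z_{xy}$ depends only on $L_{x,h(y)}$ and $L_{y,h(x)}$. For $x\in U$, changing $L_{x,h}$ changes $\Phi$ by at most $8(|V_h|+K)$, because a solution stays feasible once its weights on $\{x\}\times V_h$ are set to zero. Similarly, for $y\in V$, changing $L_{y,h}$ changes $\Phi$ by at most $8(|U_h|+K)$. The squares of these bounds sum to
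\[64\big(|U||V|^2\beta(V)+|V||U|^2\beta(U)\big).\]
McDiarmid's inequality with $\lambda=|U||V|/8$ completes the proof.
\end{proof}

We need configurations of two kinds.
\begin{itemize}
\item In a {\em one-sided} configuration, $|U|\le u$, $V=[n]\setminus\bigcup_{x\in U}\Gamma_x$, and all tests on $V$ are empty. Here $|V|=(1-o(1))n$. The admissibility requirement holds automatically, since each $x\in U$ is in at most $2\tau n/q=o(n)$ inadmissible pairs.
\item In a {\em balanced} configuration, $|U|=|V|=u$ and $\beta(U),\beta(V)\le1/q$.
\end{itemize}

\begin{lemma}\label{lem:all}
With probability $1-o(1)$, all one-sided and all balanced configurations are rich.
\end{lemma}
\begin{proof}
A one-sided configuration has $\beta(V)=O(1/D)$ and $\beta(U)/|V|\le D(1+K)^2/|V|=o(1/(uD))$. It thus fails with probability $\exp(-\Omega(|U|D))$, and there are at most $(n+1)^{2\tau j}$ such configurations with $|U|=j$. A balanced configuration fails with probability at most $\exp(-2^{-12}uq)$, and there are at most $(n+1)^{4\tau u}$ of them. Since $\tau\log n=o(q)$ and $q\le D$, a union bound applies.
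\end{proof}

\subsection{Proof of Theorem~\ref{thm:full}}

Fix labels for which the conclusions of Lemmas~\ref{lem:complete}, \ref{lem:lines}, and~\ref{lem:all} hold, and let $M$ be the completed matrix. It remains to show that $\Rbool(\overline M)=n$. Suppose that the zeros of $M$ are covered by fewer than $n$ non-empty $0$-rectangles $R=X_R\times Y_R$.

Call $R$ {\em horizontal} if $|X_R|\le n^{0.9}$ and {\em vertical} if $|Y_R|\le n^{0.9}$, choosing just one of the names when both apply. Call the other rectangles {\em large}. As $M$ is symmetric, we may transpose the cover and assume that fewer than $n/2$ rectangles are vertical.

By Lemma~\ref{lem:lines}, the special zeros of $R$ are covered by a set of rows $S_R\subseteq X_R$ and a set of columns $S'_R\subseteq Y_R$ with $|S_R|+|S'_R|\le t$. We modify these sets as follows.
\begin{itemize}
\item If $R$ is horizontal and has a single row, put $S_R=X_R$ and $S'_R=\emptyset$.
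\item If $R$ is any other horizontal rectangle, declare the entries of $X_R\times S'_R$ {\em lost}, and then put $S'_R=\emptyset$.
\item If $R$ is vertical, declare the entries of $S_R\times Y_R$ lost, and then put $S_R=\emptyset$.
\end{itemize}
Each rectangle accounts for at most $tn^{0.9}$ lost entries, and
\begin{equation}\label{eq:inv}
\mbox{every special zero $(x,y)\in R$ that is not lost has $x\in S_R$ or $y\in S'_R$.}
\end{equation}

The sets will be adjusted once more in each case below, keeping their sizes at most $t$. The following notions refer to the adjusted sets. A row $x$ is {\em free} if no $S_R$ equals $\{x\}$. Its {\em row test} is
\[\{S_R\setminus\{x\}:\ x\in S_R,\ |S_R|\ge2\}.\]
Free columns and column tests are defined in the same way from the sets $S'_R$. We record two facts, each of which also holds for columns.
\begin{enumerate}
\item[(F1)] If at most $w$ rectangles have $|S_R|\ge2$, then at most $w/100$ rows have a row test that is not light. Indeed, the sizes of all row tests sum to at most $wt^2$, and their costs sum to at most $4w/p$. By the choice of $\tau$ and by~\eqref{eq:p}, each of the two conditions fails for at most $w/200$ rows.
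\item[(F2)] Let $x$ be a free row, and let $(x,y)$ be a survivor of a configuration in which $x$ carries its row test. Then no rectangle $R$ that contains $(x,y)$ has $x\in S_R$. Otherwise $|S_R|\ge2$, so some $x'\in S_R\subseteq X_R$ would satisfy $M_{x',y}=1$.
\end{enumerate}

\paragraph{Case 1.} Suppose that at most $n^{0.95}$ rectangles are not horizontal. Let $n-w$ be the number of horizontal rectangles with a single row. Then $w\ge1$, and there are fewer than $w$ other rectangles. For each of the latter that is not vertical, enlarge $S_R$ inside $X_R$, if necessary, to size two.

At least $w$ rows are now free, and by (F1) at least $0.99w$ of them have light tests. At most $wtn^{0.9}$ entries are lost, so one of these rows, say $x$, contains at most $2tn^{0.9}$ lost entries. The one-sided configuration on $U=\{x\}$ is rich, so it has at least $n/(9K)=n^{0.99}/9$ survivors. The sets $S'_R$ contain at most $tn^{0.95}$ columns in total. Hence some survivor $(x,y)$ is not lost and has $y\notin\bigcup_RS'_R$. By~\eqref{eq:inv} and (F2), this zero is not covered, a contradiction.

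\paragraph{Case 2.} Suppose that more than $n^{0.95}$ rectangles are not horizontal. The {\em load} of an index in $[n]$ is the number of sets $S_R$ and $S'_R$ that contain it. Let $H$ be the set of indices with load above $\sqrt n$, so that $|H|\le t\sqrt n$. Delete the elements of $H$ from all the sets. Then~\eqref{eq:inv} still holds whenever $x,y\notin H$.

Next, for every large $R$, enlarge $S_R$ inside $X_R\setminus H$ and $S'_R$ inside $Y_R\setminus H$, if necessary, to size two. We add one index at a time, always choosing one whose current load is at most $\sqrt n$. This is possible because both sides of $R$ exceed $n^{0.9}$, while the sum of all loads never exceeds $(t+4)n$. In the end, every load is at most $\sqrt n+1$.

Let $n-w$ be the number of rectangles with $|S_R|=1$. They are all horizontal, so they have $S'_R=\emptyset$. There are fewer than $w$ other rectangles, and in particular $w>n^{0.95}$. Likewise, the rectangles with $|S'_R|=1$ are all vertical, so there are fewer than $n/2$ of them. Let $U_0$ be the set of free rows outside $H$ with light row tests, and let $V_0$ be the corresponding set of columns. By (F1),
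\[|U_0|\ge w-\frac w{100}-|H|\ge\frac w2,\qquad |V_0|\ge\frac n2-\frac w{100}-|H|\ge\frac n3.\]

Form $U$ and $V$ by drawing $u$ elements from each of $U_0$ and $V_0$, uniformly and independently. Give the elements of $U$ their row tests and those of $V$ their column tests. Any index lies in the supports of at most $2t\sqrt n$ row tests and at most $2t\sqrt n$ column tests. Two given draws therefore have intersecting supports with probability at most $4\tau t\,n^{-0.45}=o(u^{-2})$. Also, at most $tn^{1.9}$ entries are lost. By a union bound and Markov's inequality, the following hold with probability $1-o(1)$:
\begin{itemize}
\item the $2u$ supports are pairwise disjoint, and in particular the draws are distinct;
\item the rows of $U$ contain at most $un^{0.96}$ lost entries;
\item $U\times V$ contains at most $u^2n^{-0.04}$ lost entries.
\end{itemize}

Assume first that $w\le n/(1000t)$. Then $W=H\cup\bigcup_RS'_R$ has at most $n/500$ elements. Fix a sample with the above properties. The one-sided configuration on $U$ is rich, so its survivors have total weight at least $un/9$. The columns of $W$ carry weight at most $8(u+DK)|W|\le9un/500$, and the lost entries carry at most $Kun^{0.96}=o(un)$. Hence some survivor $(x,y)$ is not lost and has $y\notin W$. By~\eqref{eq:inv} and (F2), it is not covered, a contradiction.

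Assume now that $w>n/(1000t)$. Then a block contains an $O(t/D)$ fraction of $U_0$, a zone contains an $O(t/q)$ fraction of $U_0$, and the same holds for $V_0$. Thus a sampled pair is inadmissible with probability $O(\tau t/q)=o(1)$. Moreover,
\[\frac1{u^2}\,\E\sum_h(|U_h|+K)^2\le\frac2{u^2}\big(u+u^2\cdot O(t/D)+DK^2\big)=o(1/q),\]
and likewise for $V$. By Markov's inequality, some sample has the three properties above and is a balanced configuration. It is rich, so it has at least $u^2/(8K)>u^2n^{-0.04}$ survivors, and one of them is not lost. By~\eqref{eq:inv} and by (F2) for both rows and columns, this zero is not covered. This contradiction completes the proof. \qed

\section{Regular Matrices of Every Degree}\label{sec:range}

We first allow an arbitrary bound on the binary rank, for the degrees of Theorem~\ref{thm:full}.

\begin{proposition}\label{prop:mid}
There is a constant $c'>0$ such that for every sufficiently large $n$, every integer $d$ with $C_0n/\log n\le d\le0.6n$, and every $k\ge\log^3n$, some $d$-regular $n\times n$ matrix $M$ satisfies $\Rbin(M)\le k$ and $\Rbool(\overline M)\ge\min\{n,k^{c'\log k}\}$.
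\end{proposition}
\begin{proof}
By Theorem~\ref{thm:full}, we may assume that $\log k\le C_1\sqrt{\log n}$ for an absolute constant $C_1$. Put $m=\lfloor c_1\log k\rfloor$ for a small constant $c_1>0$. Then $G_m$ has at most $\sqrt n$ vertices, and by~\eqref{eq:bp} its adjacency matrix has binary rank at most $2\,\bp(G_m)\le k/2$.

Split $[n]$ into three parts as in Lemma~\ref{lem:deg}, and place $G_m$ inside $I_1$, leaving all other vertices isolated. To the adjacency matrix of this graph, add the matrix given by the lemma for $a_x=d-\deg(x)$. The sum $M$ is a $d$-regular $0,1$ matrix with $\Rbin(M)\le k/2+O(\log^2n)\le k$. For any $0$-rectangle $R$, the vertices $x$ of $G_m$ with $(x,x)\in R$ form an independent set. Hence $\Rbool(\overline M)\ge2^{m^2/2}=k^{\Omega(\log k)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Put $\kappa=k^{c'\log k}$. Three ranges of $d$ are not covered by Proposition~\ref{prop:mid}. We use the fact that for a positive integer $n_0\le n$, one can write $n$ as a sum of integers $n_i\in[n_0,2n_0]$.

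\paragraph{Case 1.} Suppose that $d>0.6n$, and put $\bar d=n-d$. If $\bar d\le\log n$, let $\overline M_{x,y}=1$ exactly when $y-x\in\{0,\ldots,\bar d-1\}$ modulo $n$. No $1$-rectangle of $\overline M$ contains two diagonal entries, so $\Rbool(\overline M)=n$. Also $\Rbin(M)\le n\le kn/\bar d$.

Otherwise take $n_0=\lceil1.2\bar d\,\rceil$. The parts $n_i$ exceed $\log n$ and satisfy $n_i/6\le n_i-\bar d\le0.6n_i$. Place along the diagonal the $(n_i-\bar d)$-regular matrices of orders $n_i$ given by Proposition~\ref{prop:mid}, and set all other entries to one. The resulting matrix $M$ is $d$-regular, and $\Rbin(M)\le(k+1)n/n_0\le kn/\bar d$. Since $\overline M$ is block diagonal, its Boolean rank is the sum of those of its blocks, which is at least $\sum_i\min(n_i,\kappa)\ge\min(n,\kappa)$.

\paragraph{Case 2.} Suppose that $n^{1/3}\le d<C_0n/\log n$. Take $n_0=\lfloor d\log n/(6C_0)\rfloor$, so that $2d\le n_0\le n$. As $\log n_i\ge\frac13\log n$, the parts satisfy $C_0n_i/\log n_i\le d\le0.6n_i$. Let $M$ be block diagonal, with $d$-regular blocks of orders $n_i$ from Proposition~\ref{prop:mid}. Then $\Rbin(M)\le kn/d$, and a single block shows that $\Rbool(\overline M)\ge\min(n_0,\kappa)$.

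\paragraph{Case 3.} Suppose that $d<n^{1/3}$. Here a standard counting argument suffices. Put $j=\lfloor n/(2d^2)\rfloor\ge n^{1/3}/3$. The $d\times d$ arrays of $j\times j$ permutation matrices give $(j!)^{d^2}$ distinct $d$-regular matrices of order $dj$. At most $2^{2djr}$ matrices of this order have Boolean rank at most $r$. Hence one of the arrays has a complement of Boolean rank at least $d\log(j!)/(2j)=\Omega(d\log n)$.

Extend this array to a block diagonal matrix $M$ of order $n$, using all-one blocks of order $d$ and one $d$-regular circulant block of order in $[d,2d)$. Then $\Rbin(M)\le dj+n/d+2d\le4n/d\le k\cdot b(n,d)$.
\end{proof}

\section{Regular Graphs with Almost Linear Chromatic Number}\label{sec:graph}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Put $m=\lceil3\sqrt{\log n}\,\rceil$ and $k=m2^{300m}$. Choose vertices $z_1,\ldots,z_n$ of $G_m$ uniformly and independently. Let $G'$ be the simple graph on $[n]$ in which $x$ and $y$ are adjacent if $z_x$ and $z_y$ are. By~\eqref{eq:bp}, $\bp(G')\le k$.

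Fix a partition of the edges of $G_m$ into at most $k$ bicliques. Deleting one side of each biclique leaves an independent set, and every independent set lies in one of the at most $2^k$ sets obtained in this way. Each of them has density at most $n^{-4}$. Hence $G'$ has an independent set of size $k$ with probability at most $2^kn^kn^{-4k}=o(1)$. By Item~\ref{it:sparse} of Theorem~\ref{thm:lift}, each degree in $G'$ is binomial with mean at most $nm2^{1-m}$. So with probability $1-o(1)$, all degrees are at most $n/\log^2n$. Fix $G'$ with both properties.

Split $[n]$ into three parts as in Lemma~\ref{lem:deg}, and let $G''$ consist of the edges of $G'$ inside the parts. Let $G$ be the union of $G''$ and the graph given by the lemma for $a_x=d-\deg_{G''}(x)$. These numbers have an even sum, and the two graphs are edge-disjoint. Thus $G$ is simple and $d$-regular, and $\bp(G)\le3k+O(\log^2n)$. An independent set of $G$ has fewer than $k$ vertices in each part, so $\chi(G)\ge n/(3k)$.
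\end{proof}

\section*{Appendix}
\appendix

\section{Proof of Theorem~\ref{thm:lift}}\label{app:lift}

\paragraph{The function.}
Put $s=100m$, and write $z\in\{0,1\}^N$ as $(z_1,\ldots,z_m)$, with {\em buckets} $z_i\in\{0,1\}^s$. As in~\cite{Pab}, two buckets are compared by the positions of their first ones in random orders. Take sequences $\pi_1,\ldots,\pi_m\in[s]^s$, with repetitions allowed. For $w\in\{0,1\}^s$, let $r_j(w)$ be the least $r$ with $w(\pi_j(r))=1$, or $\infty$ if there is none. Call $w$ {\em good} if $\sum_jr_j(w)\le s$, and {\em bad} otherwise.

For uniformly random sequences, the probability that $w$ is bad equals the probability of fewer than $m$ successes in $s$ independent trials with success probability $|w|/s$, where $|w|$ is the number of ones in $w$. This is at most $\binom sm(1-|w|/s)^{s-m}\le\binom sm2^{-|w|}$. The expected fraction of bad vectors is thus at most $(100e)^m(3/4)^s\le2^{-0.33s}$. Fix sequences for which at most $2^{0.67s}$ vectors are bad.

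Define $f(z)=1$ if there is an $i\in[m]$ such that
\[z_i\mbox{ is good}\qquad\mbox{and}\qquad r_j(z_i)<r_i(z_j)\ \mbox{ for all }j\ne i.\]
At most one $i$ can have this property. For a given $i$ and a given good value $z_i=w$, the condition says that each $z_j$ with $j\ne i$ vanishes at the first $r_j(w)$ positions listed by $\pi_i$. Together with $z_i=w$, this is a term with at most $2s$ literals. As the zero vector is bad, Item~\ref{it:dnf} follows. The condition for $i$ forces $z_j(\pi_i(1))=0$ for all $j\ne i$, which gives Item~\ref{it:sparse}.

\paragraph{Restoring density.}
Suppose that $\mathcal A$ violates Item~\ref{it:ind}, so that its density exceeds $2^{-N/200}$. Among all subcubes, choose one that maximizes $2^{-|I|/20}$ times the density of $\mathcal A$ in the subcube, where $I$ is the set of fixed coordinates. Comparison with the whole cube gives $|I|\le N/10$.

Let $x,y$ be independent uniform elements of $\mathcal A$ in this subcube, and put $z=x\oplus y$. Then $f(z)=0$ and $z_I=0$ always hold. By maximality, for every set $J$ of coordinates disjoint from $I$, each value of $x_J$ has probability at most $2^{-|J|+|J|/20}$. For $A\subseteq[N]$, let $\psi_A(z)$ be the character that equals $-1$ when $z$ has an odd number of ones in $A$, and $1$ otherwise. Put $\phi(A)=\E\psi_A(z)$. Then
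\begin{equation}\label{eq:fourier}
\phi(A)=(\E\psi_A(x))^2\ge0\qquad\mbox{and}\qquad\sum_{A\subseteq J}\phi(A)=2^{|J|}\Pr[z_J=0]\le2^{|J|/20}
\end{equation}
for all $A$ and for all $J$ disjoint from $I$. Fix a bucket $i$ whose set $P$ of coordinates outside $I$ has size at least $0.9s$.

\paragraph{A function with large expectation.}
Let $\mathcal L$ be the set of non-negative integer vectors $\lambda=(\lambda_j)_{j\ne i}$ with sum at most $s$. Then $|\mathcal L|\le\binom{s+m}m\le(101e)^m\le2^{0.09s}$. For $\lambda\in\mathcal L$, let $J_\lambda$ consist of the positions $\pi_i(1),\ldots,\pi_i(\lambda_j)$ in bucket $j$, for all $j\ne i$, with the coordinates of $I$ removed. Note that $|J_\lambda|\le s$.

Let $\mathcal F$ be the family of sets that are contained in some $J_\lambda$. Every $A\in\mathcal F$ has a coordinatewise least vector $\lambda(A)$ with $A\subseteq J_{\lambda(A)}$. Put
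\[W_A=\{w\in\{0,1\}^s:\ r_j(w)\ge\lambda_j(A)\mbox{ for all }j\ne i\},\qquad \Psi(z)=\sum_{A\in\mathcal F}\psi_A(z)\cdot\mathbf 1[z_i\in W_A].\]
The set $W_A$ is defined by the vanishing of certain coordinates, so its indicator is a non-negative combination of characters. By~\eqref{eq:fourier}, every summand of $\Psi$ has non-negative expectation. The summand for $A=\emptyset$ is identically $1$. Hence $\E\Psi(z)\ge1$.

\paragraph{The contradiction.}
Suppose that $z_i=w$ is good, and put $\lambda=(r_j(w))_{j\ne i}\in\mathcal L$. A set $A\in\mathcal F$ satisfies $w\in W_A$ exactly when $A\subseteq J_\lambda$. Therefore
\[\Psi(z)=\sum_{A\subseteq J_\lambda}\psi_A(z)=2^{|J_\lambda|}\cdot\mathbf 1[z_{J_\lambda}=0].\]
Since $z_I=0$, the equality $z_{J_\lambda}=0$ would imply $f(z)=1$. So $\Psi(z)=0$ whenever $z_i$ is good.

Now let $w$ be a bad value that $z_i$ can take. On the support of $z$, the indicator of $z_i=w$ has the form $2^{-|P|}\sum_{A'\subseteq P}\pm\psi_{A'}(z)$. By~\eqref{eq:fourier},
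\[\E\big[\Psi(z)\cdot\mathbf 1[z_i=w]\big]\le2^{-|P|}\sum_{\lambda\in\mathcal L}\ \sum_{A\subseteq J_\lambda\cup P}\phi(A)\le2^{-0.9s}\cdot2^{0.09s}\cdot2^{2s/20}=2^{-0.71s}.\]
Summing over the at most $2^{0.67s}$ bad vectors gives $\E\Psi(z)\le2^{-0.04s}<1$, a contradiction. \qed

\section{Proof of Lemma~\ref{lem:deg}}\label{app:deg}

We first show that between two parts, the row sums can be prescribed without affecting the column sums.

\begin{claim}\label{claim:one}
Let $I,I'$ be two of the parts, and let $T$ be an integer such that $\vartheta=T/(|I||I'|)$ lies in $[1/\log\nu,0.95]$. There are integers $(c_y)_{y\in I'}$ with sum $T$ and $\big|c_y-\vartheta|I|\big|\le2$ for which the following holds. For all integers $(r_x)_{x\in I}$ with sum $T$ and $\big|r_x-\vartheta|I'|\big|\le\nu/(100\log\nu)$, some $0,1$ matrix on $I\times I'$ has row sums $r_x$, column sums $c_y$, and binary rank $O(\log^2\nu)$.
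\end{claim}
\begin{proof}
Put $B=\lceil3\log\nu\rceil$, and write $|I'|=\sum_{j=0}^LB_j2^j$ with $B\le B_j\le3B$. To do so, start from $|I'|$, and as long as the current number exceeds $3B$, subtract whichever of $B$ and $B+1$ has its parity and divide by two. Then $2^L\ge|I'|/(6B)\ge\nu/(100\log\nu)$, and $3\le\vartheta B_j\le B_j-3$ for all $j$. Split $I'$ into groups, with $B_j$ groups of size $2^j$ for each $j$.

We write $r_x=\sum_jr_{x,j}2^j$, choosing the digits in the order $j=0,1,\ldots,L$. For $j<L$, the earlier digits determine the parity of $r_{x,j}$. There is one integer of this parity in $(\vartheta B_j-2,\vartheta B_j]$ and one in $(\vartheta B_j,\vartheta B_j+2]$. By switching the rows from the lower to the upper value one at a time, we can make $E_j=\sum_xr_{x,j}$ equal to the unique integer of its parity in $[\vartheta B_j|I|-1,\vartheta B_j|I|+1)$. The last digits are then determined, and they satisfy
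\[|r_{x,L}-\vartheta B_L|\le2^{-L}\Big(\big|r_x-\vartheta|I'|\big|+2\sum_{j<L}2^j\Big)\le3.\]
Thus $0\le r_{x,j}\le B_j$ for all $x$ and $j$. From $\sum_jE_j2^j=T=\sum_j\vartheta B_j|I|2^j$ we also get $\big|E_L-\vartheta B_L|I|\big|\le1$. The parity of $E_j$ is that of $2^{-j}(T-\sum_{i<j}E_i2^i)$. By induction, all the numbers $E_j$ are determined by $T$ and do not depend on the individual $r_x$.

For each $j$, arrange the groups of size $2^j$ in a cycle. Go through the rows, giving row $x$ ones in the next $r_{x,j}$ groups of the cycle. Each of these groups is given to $\lfloor E_j/B_j\rfloor$ or $\lceil E_j/B_j\rceil$ rows, and the exact number depends only on the group and on $E_j$. This defines the column sums $c_y$. The ones in each group form a rectangle, and there are $O(\log^2\nu)$ groups.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deg}]
If $\sum_xa_x$ is odd, choose some $x\in I_3$, put a one at $(x,x)$, and decrease $a_x$ by one. It now suffices to construct the graph. Put $\eta=1/\log^2\nu$. With indices modulo $3$, define
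\[A_j=\sum_{x\in I_j}a_x,\qquad T_j=\frac{A_j+A_{j+1}-A_{j+2}}2.\]
The $T_j$ are integers with $T_{j-1}+T_j=A_j$, and $\vartheta_j=T_j/(|I_j||I_{j+1}|)=3\theta/2+O(\eta)$ lies in $[1/\log\nu,0.95]$.

Apply Claim~\ref{claim:one} to $I_j$, $I_{j+1}$, and $T_j$ for each $j$. This assigns to every $x\in[\nu]$ a number $c_x=(\theta/2+O(\eta))\nu$. For $x\in I_j$, put $r_x=a_x-c_x$. These numbers sum to $A_j-T_{j-1}=T_j$, and each of them is within $O(\eta\nu)$ of $\vartheta_j|I_{j+1}|$. The claim thus provides a bipartite graph between $I_j$ and $I_{j+1}$, with degrees $r_x$ on $I_j$ and $c_y$ on $I_{j+1}$, whose edges are partitioned into $O(\log^2\nu)$ bicliques. In the union of the three graphs, every vertex $x$ has degree $r_x+c_x=a_x$.
\end{proof}

\end{document}
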